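# Sharp large deviations for the time-averaged workload of Gaussian queues

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

Let $X$ be a continuous centred Gaussian process on $\mathbb R$ with stationary increments and $X(0)=0$. For $c>0$ put
$$Y(t)=X(t)-ct,\qquad Q(t)=\sup_{s\le t}\,(Y(t)-Y(s)),\qquad A_T=\int_0^TQ(t)\,dt,\qquad q=\mathbb EQ(0).$$
The question motivating the paper of Arendarczyk, Dębicki and Mandjes (ADM, *Bernoulli* 2014) is how likely the estimator $A_T/T$ is to overshoot $q$. We study $\mathbb P(A_T>qT+x)$, including the case $x=aT$.

### Previous results

The literature other than ADM is cited from memory.

* ADM treat Brownian input. They obtain exact asymptotics for $T=o(\sqrt x)$, and logarithmic asymptotics for $T\asymp\sqrt x$ and $\sqrt x\ll T\ll x$. They leave general Gaussian input and the central limit theorem open.
* For the time average itself, following Meyn (2006) and Duffy–Meyn (2010), logarithmic asymptotics were proved for the M/M/1 queue (Blanchet–Glynn–Meyn), reflected random walks (Bazhba–Blanchet–Rhee–Zwart) and a class of diffusions (Bazhba–Blanchet–Laeven–Zwart). These proofs use regeneration.
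* Exact asymptotics are known for the area of a *single* busy period when increments are independent (Kearney–Majumdar–Martin 2007, Perfilev–Wachtel 2018).
* For fractional Brownian input, exact asymptotics are known for $Q(0)$ and $\sup_{[0,T]}Q$ (Hüsler–Piterbarg 1999, Piterbarg 2001).

I know of no earlier determination of even the logarithmic tail of $A_T/T$ under long-range dependence, where regeneration is unavailable. Nor do I know of its exact asymptotics for Brownian input. This paper gives both, and the exact asymptotics under long-range dependence.

### New results

Standard fractional Brownian motion (fBm), with variance $|t|^{2H}$, has spectral density $f_H(\nu)=\mathrm{const}\cdot|\nu|^{1-2H}$. Our general assumption is:

**(G)** $\operatorname{Var}\int g\,dX=\int|\hat g|^2f$, where, for some $0<H'<H<1$, we have $f\le C(f_H+f_{H'})$ and $f(\nu)/f_H(\nu)\to1$ as $\nu\to0$.

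Up to normalisation, this covers fBm of every index, integrated Ornstein–Uhlenbeck input, and finite independent sums of these. Define $\ell=\ell(x)$ and $u=u(x)\ge0$ by
$$\ell^2=\frac{2(1+H)x}{c(1-H)},\qquad \frac{u^2}2=\frac{c^2\ell^{2-2H}}{1+H}=\kappa x^{1-H},\qquad \kappa=\frac{c^{1+H}}{(1+H)^H}\Big(\frac2{1-H}\Big)^{1-H}.$$
The following regime contains both the long timescale of ADM and the case $x=aT$:

**(R)** $\quad x\to\infty,\qquad T/\sqrt x\to\infty,\qquad T=O(x)$.

**Theorem 1 (general Gaussian input).** Under (G) and (R),
$$\log\mathbb P(A_T>qT+x)\sim-\kappa x^{1-H}.$$

For the main result put
$$\beta=2H-1,\qquad \mu=\frac{Hq}{(1-H)c},\qquad \Delta=\Big(\frac{\ell^{\beta}}{\sqrt2\,c}\Big)^{1/H},$$
and let $\mathcal H_{2H}$ be Pickands' constant.

**Theorem 2 (exact asymptotics).** Let $X$ be fBm with $\frac12\le H<1$. Under (R),
$$\boxed{\ \mathbb P(A_T>qT+x)\sim\frac{\mathcal H_{2H}}{\sqrt\pi}\,\frac{T}{\Delta u}\;\Gamma(T/\ell^2)\;e^{-\kappa x^{1-H}}.\ }$$
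Here $\Gamma(\tau)=e^{\tau/c^2-1}$ if $H=\frac12$, while for $H>\frac12$,
$$\Gamma(\tau)=\int_0^1\exp\Big\{2c^2\mu^2\tau^{2H}+2Hc^2\mu\,\tau^{\beta}\big(v^\beta+(1-v)^\beta\big)\Big\}\,dv .$$

In particular, for Brownian input and every $a>0$,
$$\mathbb P\Big(\frac{A_T}T>\frac1{2c}+a\Big)\sim\frac{c^{5/4}}{\sqrt\pi}\Big(\frac3{2a}\Big)^{1/4}e^{\frac1{6ca}-1}\;T^{3/4}\,e^{-\frac23\sqrt{6c^3aT}} .$$

**Theorem 3 (from Gaussian fluctuations to large deviations).** Let $X$ be fBm with $H>\frac12$, and let $T\to\infty$. Then $T^{-H}(A_T-qT)\Rightarrow N(0,\mu^2)$. Throughout the range $T^H\ll x\ll T^2$,
$$-\log\mathbb P(A_T>qT+x)\sim\Lambda:=\min_{0\le y\le x}\Big\{\frac{(x-y)^2}{2\mu^2T^{2H}}+\kappa y^{1-H}\Big\}.$$

The minimiser jumps from $0$ to $2Hx_c/(1+H)$ at $x_c=\frac{1+H}{2H}(2H\kappa\mu^2T^{2H})^{1/(1+H)}$. This first-order transition is a long-memory counterpart of A. V. Nagaev's transition for i.i.d. Weibull-type sums. Similar transitions for other functionals have been predicted in physics, for example by N. Smith.

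The proofs write the area as a Gaussian supremum over sawtooth functions. An extremal inequality shows that a single tooth is optimal, and Gaussian isoperimetry replaces regeneration. The picture of one big busy period comes from the papers above. Section 6 also uses Pickands' discretisation and a shift argument of Dieker and Yakir.

## 2. Preliminaries

Constants $C$ may change from line to line. Write $\phi$ and $\Psi$ for the standard normal density and tail.

For a continuous path $y$ and a compactly supported $g$ of bounded variation, put $y(g)=\int g\,dy=-\int y\,dg$. Let $\|g\|^2=\operatorname{Var}X(g)$, written $\|g\|_H^2$ for fBm. By (G), for every $\eta>0$,
$$\big|\|g\|^2-\|g\|_H^2\big|\le\eta\|g\|_H^2+C_\eta\|g\|_{H'}^2.\tag{1}$$
For $H\ge\frac12$ we have $\|g\|_H^2=\int g\,Kg$, where
$$Kg(t)=H\beta\int|t-s|^{2H-2}g(s)\,ds\quad(H>\tfrac12),\qquad Kg=g\quad(H=\tfrac12).$$
This formula extends $\|\cdot\|_H$ monotonically to nonnegative measurable functions. If $|g|\le1$ is supported in an interval of length $r$, then $|Kg|\le2r^\beta$.

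We use the Gaussian isoperimetric inequality of Borell and Sudakov–Tsirelson in the following form.

**(ISO)** If $\mathbb P(X\in B)\ge\frac14$ and $r\ge0$, then, outside an event of probability at most $\Psi(r-1)$, one can write $X=X^\circ+\psi$ with $X^\circ\in B$ and $|\psi(g)|\le r\|g\|$ for all $g$.

We also use Gaussian concentration. A finite supremum of jointly Gaussian variables, with arbitrary means and variances at most $\sigma^2$, differs from its mean (or median) by more than $y$ with probability at most $2e^{-y^2/2\sigma^2}$.

### The memory of the queue

Let $\omega_r(t)$ be the oscillation of $X$ on $[t-r,t+r]$, and put
$$\rho_b(t)=\sup\{r\ge0:\omega_r(t)\ge br\}.$$
Dudley's bound and concentration give $\mathbb P(\omega_r(t)>yr^H)\le Ce^{-y^2/C}$ for $r\ge1$. A dyadic union bound then gives
$$\mathbb P(\rho_b(t)>r)\le C\exp(-b^2r^{2-2H}/C),\qquad r\ge1.\tag{2}$$

Let $Q_b$ be the stationary workload with drain rate $b$, and let $q(b)$ be its mean. The supremum defining $Q_b(t)$ is attained in $[t-\rho_b(t),t]$, and $Q_b(t)\le b\rho_b(t)$.

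For fBm these stationary processes are ergodic, and scaling gives
$$\rho_b(0)\overset d=b^{-1/(1-H)}\rho_1(0),\qquad q(b)=q(1)b^{-H/(1-H)},\qquad \mu=-q'(c).$$

### Saws

For $J=[a,a']$ let
$$S(J)=\int_J\big(Y(t)-\min_{[a,t]}Y\big)\,dt$$
be the area for the queue started empty. Write $S_b(J)$ when the drain rate is $b$. The *busy periods* are the components of the subset of $(a,a')$ where the integrand is positive.

The workload started empty equals $Q_b(t)$ unless $\rho_b(t)>t-a$. Hence
$$S_b(J)\le\int_JQ_b,\qquad \mathbb E\Big[\int_JQ_b-S_b(J)\Big]\le b\,\mathbb E\rho_b(0)^2.\tag{3}$$
Similarly, by (2), for a large constant $M$ and outside an event of probability $O(e^{-u^2})$,
$$S[0,T]\le A_T\le S[-M\ell,T].\tag{4}$$

The *tooth* on $I=(s,s')$ is $g_I(t)=(s'-t)1_I(t)$. A *saw* is a finite, possibly empty, sum of teeth on disjoint intervals. The quantity $Y(g_I)=\int_I(Y(t)-Y(s))\,dt$ is at most the area over $I$, with equality when $I$ is a busy period. Therefore
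$$S(J)=\sup\{Y(g):g\text{ a saw in }J\}.\tag{5}$$
This holds for any continuous driving path. It shows that $S$ is convex in the path, and monotone and superadditive in $J$. Also, $S$ does not decrease when a nondecreasing function is added to the path. We will often use
$$|X(g_I)|\le|I|\,\omega_{|I|}(t)\qquad(t\in I).\tag{6}$$

Put $L=(\log T)^{1/(1-H)}$. An interval is *short* if its length is at most $L$, and *long* otherwise. A saw is short (long) if all its teeth are. Let $S^L$ be the supremum (5) over short saws in $[0,T]$.

Let $B_\eta$ be the event that $X(g_I)\le\eta c\int g_I$ for all long $I\subset[0,T]$. Every long interval contains an integer, so (2) and (6) give $\mathbb P(B_\eta^c)=O(T^{-N})$ for every $N$. On $B_1$ we have $S^L=S[0,T]$. By (3) and Cauchy–Schwarz,
$$S^L\le A_T,\qquad \mathbb ES^L=qT-O(1).\tag{7}$$

## 3. One tooth is optimal

**Lemma 4.** Let $0<H<1$. Let $g$ be a saw with tooth lengths $r_i$, and put $R^2=\sum r_i^2=2\int g$. Then
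$$\|g\|_H^2\le R^{2H+2}/(2H+2),$$
with equality for a single tooth. If $\max r_i^2\le(1-\varepsilon)R^2$, the bound improves by a factor $1-\delta$, where $\delta=\delta(\varepsilon,H)>0$.

*Proof.* The single-tooth value is $\operatorname{Var}\int_0^RX(t)\,dt=R^{2H+2}/(2H+2)$. By scaling assume $R=1$.

If $H\le\frac12$, disjoint increments are nonpositively correlated. Thus
$$(2H+2)\|g\|_H^2\le\sum r_i^{2H+2}\le\max r_i^{2H},$$
which gives both claims.

Let $H>\frac12$. On the teeth make the change of variable $y=\int_t^\infty g\in(0,\frac12)$, with inverse $t(y)$. Then
$$\|g\|_H^2=H\beta\int_0^{1/2}\!\!\int_0^{1/2}|t(y)-t(y')|^{2H-2}\,dy\,dy'.$$
Number the teeth from the right and put $m_i=\frac12\sum_{j\le i}r_j^2$. On $(m_{i-1},m_i)$,
$$-t'(y)=(2(y-m_{i-1}))^{-1/2}\ge(2y)^{-1/2},$$
and all jumps of $t(\cdot)$ are downward. Hence $|t(y)-t(y')|\ge|\sqrt{2y}-\sqrt{2y'}|$, with equality for a single tooth. Since $2H-2<0$, the bound follows.

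If all $r_i^2\le1-\varepsilon$, some $m_i$ lies in $[\frac\varepsilon4,\frac12-\frac\varepsilon4]$. For $y>\frac12-\frac\varepsilon4$ we then have $-t'(y)\ge(2y(1-\frac\varepsilon2))^{-1/2}$. So the bound on the integrand improves by the factor $(1-\frac\varepsilon2)^{1-H}$ on a fixed square. ∎

With $\theta=R/\ell$, Lemma 4 and the weighted AM–GM inequality give
$$\frac{u\|g\|_H}{x+c\int g}\le\frac{2\theta^{1+H}}{1-H+(1+H)\theta^2}\le1.\tag{8}$$
Equality holds for one tooth of length $\ell$. If the left side is close to $1$, then both $R/\ell$ and $\max r_i/R$ are close to $1$.

## 4. One big busy period: proof of Theorem 1

Let $G_\varepsilon$ be the following event for the window $[0,T]$: one busy period (the *big* one) has length within $\varepsilon\ell/2$ of $\ell$, and the squared lengths of the other long busy periods sum to at most $\varepsilon^2\ell^2$.

**Proposition 5.** Assume (G) and (R), and write $S=S[0,T]$. Then $\log\mathbb P(S>qT+x)\sim-u^2/2$. For every $\varepsilon>0$ there is $\delta>0$ such that, for large $x$,
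$$\mathbb P(S>qT+x,\ G_\varepsilon^c)\le e^{-(1+\delta)u^2/2}.$$

*Proof.* Short saws satisfy $\|g\|^2\le CL^2T^{\max(2H,1)}$. This follows from (1), using monotonicity for indices at least $\frac12$ and nonpositive correlation for smaller indices. Since $\min(2-2H,1)>1-H$, concentration and (7) give
$$u^{-2}\log\mathbb P(|S^L-qT|>\eta x)\to-\infty\qquad\text{for every }\eta>0.\tag{9}$$

Fix a small $\eta$ and apply (ISO) to $B_\eta$, with $r\le2u$. Outside probability $\Psi(r-1)$, every long saw satisfies $X(g)\le\eta c\int g+r\|g\|$.

Suppose also that $S>qT+x$ and $S^L\le qT+\eta x$. The saw $g$ formed by the long busy periods then has $Y(g)>(1-\eta)x$, so
$$(1-\eta)\Big(x+c\int g\Big)\le r\|g\|.$$
By (8) for the index $H'$, we have $u\|g\|_{H'}=o(x+c\int g)$ uniformly in $g$. Thus (1) yields, for large $x$,
$$(1-2\eta)\Big(x+c\int g\Big)\le r\|g\|_H.$$
For $r=(1-3\eta)u$ this contradicts (8), which proves the logarithmic upper bound. For $r=(1+\eta)u$ it makes the left side of (8) at least $1-3\eta$. If $\eta$ is small this forces $G_\varepsilon$, proving the second assertion.

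For the lower bound use $S\ge Y(g_{(0,\ell)})+S[\ell,T]$. By (1),
$$\mathbb P\big(Y(g_{(0,\ell)})>(1+\eta)x\big)\ge\Psi\big((1+\eta+o(1))u\big).$$
By (9) and $\ell=o(x)$, the probability that $S[\ell,T]<qT-\eta x$ is negligible in comparison. Let $\eta\downarrow0$. ∎

Theorem 1 follows from Proposition 5 and (4).

## 5. Linearising the short busy periods: proof of Theorem 3

In this section $X$ is fBm with $H>\frac12$, and $\mathbf 1=1_{[0,T]}$.

**Proposition 6.** Let $F=S^L-qT-\mu X(T)$. Then $\mathbb E|F|=o(T^H)$. Moreover, for some $\eta_T\to0$,
$$\mathbb P(|F|>\eta_T\,r\,T^H)\le2\Psi(r-1)\qquad\text{for }1\le r\le r_T:=T^{1-H}/L^4.$$

*Proof.* Let $\mathcal N_T$ be the set of short saws with $Y(g)>S^L-T/L^2$. We first show that
$$T^{-H}\sup_{g\in\mathcal N_T}\|g-\mu\mathbf 1\|\to0\quad\text{a.s.}\tag{10}$$

By (2) and Borel–Cantelli, almost surely $\rho_{c/2}(n)\le L$ for all integers $0\le n\le T$ once $T$ is large. Then $S^L=S[0,T]$, and $|Y(g_I)|\le CL^2$ for every short tooth. By (3) and the ergodic theorem, $S^L/T\to q$.

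Take any sequence $T\to\infty$ and any $g\in\mathcal N_T$. Fix $v\in(0,1]$ and a rational $\eta\in(-c,c)$. Removing the tooth that straddles $vT$ gives
$$qT+\eta\int_0^{vT}g\le\int_0^{vT}Q_{c-\eta}+\int_{vT}^TQ_c+o(T)=T\big(vq(c-\eta)+(1-v)q\big)+o(T).$$
Letting $\eta\to0$ from both sides shows that $T^{-1}\int_0^{vT}g\to\mu v$.

Write $g=g^++g^-$, where $g^+$ collects the teeth with $X(g_I)>\frac c2\int g_I$. Since $Y(g)\le S^L-\frac c2\int g^-$, we have $\int g^-\le CT/L^2$. Therefore
$$\|g^-\|^2\le2LT^\beta\int g^-=o(T^{2H}).$$
By (6), $g^+\le\rho_{c/4}$. So $g^+(T\,\cdot)$ is bounded in $L^2[0,1]$ by the ergodic theorem, and it converges weakly to the constant $\mu$. The operator $K$ is compact on $L^2[0,1]$, so $\|g^+-\mu\mathbf 1\|=o(T^H)$. This proves (10).

Choose $\eta_T\to0$ so that the set $\Omega_T$ of paths on which the left side of (10) is at most $\eta_T$ has probability tending to one. Note that
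$$F(X)=\sup_{g\text{ short}}\Big\{X(g-\mu\mathbf 1)-c\int g\Big\}-qT.$$
Let $X^\circ\in\Omega_T$, and let $\psi$ be as in (ISO) with $r\le r_T$. For every short saw, $|\psi(g-\mu\mathbf 1)|\le r(L+\mu)T^H=o(T/L^2)$. Thus only saws in $\mathcal N_T(X^\circ)$ matter in $F(X^\circ+\psi)$, and
$$|F(X^\circ+\psi)-F(X^\circ)|\le\eta_TrT^H.$$

Let $m$ be a median of $F$. Applying (ISO) to $\Omega_T\cap\{F\le m\}$ and $\Omega_T\cap\{F\ge m\}$ gives the asserted tail bound for $F-m$. Concentration gives $\mathbb E(F-m)^2\le CL^2T^{2H}$. Consequently
$$\mathbb E|F-m|\le C\eta_TT^H+CLT^H\Psi(r_T-1)^{1/2}=o(T^H).$$
Since $\mathbb EF=O(1)$ by (7), we get $m=o(T^H)$. Enlarging $\eta_T$ finishes the proof. ∎

**Proof of Theorem 3.** The central limit theorem follows from Proposition 6 and (7). If $x\ge T$, then $\Lambda\sim\kappa x^{1-H}$ and Theorem 1 applies. So assume $x\le T$. By (4) it suffices to treat $S=S[0,T]$.

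We have $\Lambda\to\infty$, $\Lambda\le\kappa T^{1-H}$ and $\sqrt\Lambda\,T^H=O(x)$. Taking $r$ to be any large multiple of $\sqrt\Lambda$ in Proposition 6 gives
$$\Lambda^{-1}\log\mathbb P(|F|>\eta x)\to-\infty.\tag{11}$$

*Upper bound.* For $g\ge0$,
$$\|\mu\mathbf 1+g\|\le(\mu^2T^{2H}+\|g\|^2)^{1/2}+CT^{H-1}\int g.$$
Apply (ISO) to $B_\eta\cap\{X(T)\le0\}$ with $r=(1-2\eta)\sqrt{2\Lambda}$, noting that $rT^{H-1}\to0$. Outside probability $\Psi(r-1)$, every long saw satisfies
$$\mu X(T)+Y(g)\le(1-2\eta)\Big[\sqrt{2\Lambda}\,(\mu^2T^{2H}+\|g\|^2)^{1/2}-c\int g\Big].$$
Write the first term in the bracket as $r_1\mu T^H+r_2\|g\|$, with $r_i\ge0$ and $r_1^2+r_2^2=2\Lambda$. Define $y_1=r_1\mu T^H$, and define $y_2$ by $u(y_2)=r_2$. By (8), the bracket is at most $y_1+y_2$. Also
$$y_1^2/(2\mu^2T^{2H})+\kappa y_2^{1-H}=\Lambda,$$
so minimality of $\Lambda$ forces $y_1+y_2\le x$. Hence $S\le qT+F+(1-2\eta)x$. Now use (11) and let $\eta\downarrow0$.

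*Lower bound.* Let $y$ attain $\Lambda$. Put $y_1=(1+2\eta)(x-y)$, $y_2=(1+2\eta)y$ and $\ell'=\ell(y_2)=O(\sqrt x)$. The events
$$\{Y(g_{(0,\ell')})\ge y_2\},\qquad\{\mu(X(T)-X(\ell'))\ge y_1\}$$
concern nonnegatively correlated Gaussian variables. By Slepian's inequality, their intersection has probability at least $\exp\{-((1+2\eta)^2+o(1))\Lambda\}$. On this intersection $S>qT+x$, unless the event in (11) occurs for the window $[\ell',T]$. Let $\eta\downarrow0$. ∎

## 6. Exact asymptotics: proof of Theorem 2

Now $X$ is fBm with $H\ge\frac12$. Passing to subsequences, assume $T/\ell^2\to\tau\in[0,\infty)$. Put
$$\lambda=\frac{d}{dx}\frac{u^2}2=2c\ell^{-2H}.$$
We will use the relations
$$\lambda\ell\Delta^H=\sqrt2,\quad u^2\asymp\lambda\ell^2,\quad \lambda T^H\to2c\tau^H,\quad \Delta\asymp\ell^{2-1/H}\le\ell^H,\quad(\Delta/\ell)^\beta\asymp\Delta^{H-1}.$$
Also $\lambda\ell=2c$ if $H=\frac12$, and $\lambda\ell\to0$ otherwise. Define
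$$(m(v),\sigma^2)=\begin{cases}(-1,\ 2\tau/c^2),&H=\frac12,\\[2pt] \big(2Hc^2\mu\tau^\beta(v^\beta+(1-v)^\beta),\ 4c^2\mu^2\tau^{2H}\big),&H>\frac12,\end{cases}$$
so that $\Gamma(\tau)=\int_0^1e^{m(v)+\sigma^2/2}\,dv$. We first treat the queue started empty.

### 6.1 Locating the big busy period

Fix a small $\varepsilon\in(0,\frac14)$, to be chosen in §6.4. For $1\le j\le T/\Delta$, move the time origin to $j\Delta$. The window becomes $[-T_1,T_2]$, with $T_1=j\Delta$ and $T_2=T-T_1$.

Let $E_j$ be the event that $S[-T_1,T_2]>qT+x$ and that some busy period $(s_0,s_1)$ has
$$s_0\in[-\Delta,0),\qquad|s_1-\ell|\le\varepsilon\ell.$$
For large $x$, the events $E_j\cap G_\varepsilon$ partition $\{S[0,T]>qT+x\}\cap G_\varepsilon$. We will prove
$$\sup_j\mathbb P(E_j\cap G_\varepsilon)\le C\phi(u)/u,\tag{12}$$
and, if $T_1/T\to v\in(0,1)$,
$$\mathbb P(E_j\cap G_\varepsilon)\sim\sqrt2\,\mathcal H_{2H}\,e^{m(v)+\sigma^2/2}\,\phi(u)/u.\tag{13}$$
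Summing over $j$ by bounded convergence and using Proposition 5 then gives the formula of Theorem 2 for $S[0,T]$.

### 6.2 Conditioning and the mean profile

Put $g_*=g_{(0,\ell)}$, $\xi=X(g_*)/\|g_*\|$ and $h(t)=\mathbb E[X(t)\xi]$. Then $u=\lambda\|g_*\|$. Differentiating the covariance gives
$$uh'(t)=\gamma(t):=2c\,k(t/\ell),\qquad k(t)=Kg_{(0,1)}(t)=H\operatorname{sgn}(t)|t|^\beta-\tfrac12\big(|t|^{2H}-|t-1|^{2H}\big).$$
In particular $0\le h'\le C/u$. Let $p(t)=\int_0^t(2k-1)$ and $w=c-\gamma$, and define
$$\hat Y(t)=X(t)+c\ell\,p(t/\ell)=X(t)-\int_0^tw,\qquad Y_z=\hat Y+(z/u-\xi)h.$$
Given $\xi=u+z/u$, the process $Y$ has the law of $Y_z$. Moreover $\int_0^\ell Y_z=Y_z(g_*)=x+z/\lambda$. For any set $E$ of paths,
$$\mathbb P(Y\in E)=\frac{\phi(u)}u\int_{\mathbb R}e^{-z-z^2/(2u^2)}\,\mathbb P(Y_z\in E)\,dz.\tag{14}$$

For suitable $c_0>0$ and $\varepsilon_0\in(0,\frac14)$, the profile satisfies
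$$p(t)=|t|^{2H}+O(t^2)\ \ (t\to0),\qquad p(1)=0,\qquad p'(1)=-2(1-H),\qquad p>0\text{ on }(0,1),\tag{15}$$
$$w(t)\ge c_0\min(1,|t|/\ell)^\beta\quad\text{on }U^*:=(-\infty,0)\cup[(1-\varepsilon_0)\ell,\infty).\tag{16}$$

The first three claims in (15) follow from the formula for $k$. For $H=\frac12$ the rest is immediate, since $k=(1-t)1_{(0,1)}$. For $H>\frac12$, the function $k$ increases on $(-\infty,0]$ and decreases on $[1,\infty)$, with $1-2k(t)\sim2H|t|^\beta$ as $t\uparrow0$ and $1-2k(1)>0$. This gives (16). Finally, on $(0,1)$,
$$t^{1-\beta}p''(t)/(2H)=\beta-t-t^{1-\beta}(1-t)^\beta.$$
The right side is convex, positive at $0$ and negative at $1$. So $p$ is first strictly convex and then concave. Together with $p(0)=p'(0)=p(1)=0$, this proves positivity.

### 6.3 The rest of the window

Hats denote quantities driven by $\hat Y$. The area of a union of two disjoint intervals means the sum of their areas. Intervals $[a,a']$ with $a>a'$ are empty.

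Let $I\subset U^*$ have length $r$, and let $t\in\bar I$. On the middle third of $I$ we have $g_I\ge r/3$, and the distance to $0$ is at least $\max(|t|,r)/3$. So (16) gives, for some $c_1>0$,
$$\frac1r\int_Iw\ge\frac1{r^2}\int g_Iw\ge2b(t,r),\qquad b(t,r):=c_1\min\Big(1,\frac{\max(|t|,r)}\ell\Big)^\beta.\tag{17}$$

Put $\hat\rho(t)=\sup\{r\ge0:\omega_r(t)\ge r\,b(t,r)\}$. A workload $\hat Q(t)$, started empty in the component of $U^*$ containing $t$, looks back at most $\hat\rho(t)$ and is at most $\omega_{\hat\rho(t)}(t)$.

For $r\ge\Delta$ we have $b(t,r)\ge b_0:=c_1(\Delta/\ell)^\beta\asymp\Delta^{H-1}$. Thus $\hat\rho\le\max(\Delta,\rho_{b_0})$ and $\hat Q\le b_0\max(\Delta,\rho_{b_0})$. By scaling,
$$\mathbb E\hat\rho(t)^2\le C\Delta^2,\qquad\mathbb E\hat Q(t)\le C\Delta^H.\tag{18}$$
For $|t|\ge\eta\ell$ with $\eta\le1$, we also have, with $b=c_1\eta^\beta$,
$$\hat\rho(t)\le\rho_b(t),\qquad\hat Q(t)\le b\rho_b(t).\tag{19}$$
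Arguing as for (3), this implies
$$\mathbb E\big|\hat S[a,T_2]-\hat S[\ell,T_2]\big|\le C(1+|a-\ell|)\qquad(a\ge(1-\varepsilon_0)\ell).\tag{20}$$

**Lemma 7.** Let $U=[-T_1,0]\cup[\ell,T_2]$ and $V=\lambda(\hat S(U)-qT)$. Then $V$ is tight, uniformly in $j$. If $T_1/T\to v\in(0,1)$, the following hold.

(a) $V\Rightarrow N(m(v),\sigma^2)$. For $H>\frac12$, more precisely,
$$V=m(v)+\lambda\mu\,\big(X(T_2)-X(-T_1)\big)+o_P(1).\tag{21}$$

(b) $V$ changes by $o_P(1)$ if $\hat Y$ is replaced by $\hat Y+\theta h$ and $[\ell,T_2]$ by $[s,T_2]$, for any random $\theta=O_P(1)$ and $s=\ell(1+o_P(1))$.

*Proof.* **The case $H=\frac12$.** Here $w=c$ on $U$ and $q=1/(2c)$. For the workload $Q^0$ started empty, Itô's formula gives
$$S[0,t]-qt=\frac1c\int_0^tQ^0\,dX-\frac{Q^0(t)^2}{2c}.$$
The martingale central limit theorem applies, with variance $\mathbb EQ(0)^2/c^2=1/(2c^4)$ per unit time. The two components of $U$ are independent, and $T-|U|=\min(\ell,T_2)$. Since $\lambda q\ell=1$, tightness and (a) follow.

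**The case $H>\frac12$.** We prove (21) for all $v\in[0,1]$. Uniform tightness then follows by taking subsequences. By Proposition 6, (7) and $\lambda\ell\to0$,
$$\lambda(S(U)-qT)=\lambda\mu\big(X(T_2)-X(-T_1)\big)+o_P(1).$$
It remains to show that $D:=\lambda(\hat S(U)-S(U))\ge0$ tends to $m(v)$ in probability.

As $|t|\to\infty$, we have $k(t)=\frac12H\beta|t|^{\beta-1}+O(|t|^{\beta-2})$. Therefore
$$\lambda\mu\int_{-T_1}^{T_2}\gamma\to m(v),\qquad\lambda T\gamma(Ty)\to2c^2H\beta\tau^\beta|y|^{\beta-1},\tag{22}$$
the latter locally uniformly in $y\ne0$.

To bound $\mathbb ED$, fix a small $\eta$ and then a large $M$. Split $\lambda\int_U\mathbb E\hat Q$ into three zones.

* The zone $|t|\le\eta\ell$ contributes at most $C\eta$, by (18).
* The zone $\eta\ell<|t|\le M\ell$ contributes $o(1)$, by (19).
* If $|t|>M\ell$, then $\gamma(t)$ is small and $\gamma\le(1+\eta)\gamma(t)$ on $[t-\ell,t]$. By (19) and (2),
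$$\mathbb E\hat Q(t)\le q\big(c-(1+\eta)\gamma(t)\big)+O(1/T)\le q+(1+2\eta)\mu\gamma(t)+O(1/T).$$

Since $\mathbb ES(U)=qT-O(\ell)$, we obtain $\limsup\mathbb ED\le m(v)$.

For a lower bound, fix $n$ and cut $U$ at the multiples of $T/n$. By (3), $S(U)$ exceeds the sum of the areas of the pieces by $O_P(1)$. Let $J_i$ be the pieces of full length $T/n$, and put $\gamma_i=\min_{J_i}\gamma$. Superadditivity and convexity of $b\mapsto S_b$ give
$$D\ge\lambda\sum_i\big(S_{c-\gamma_i}(J_i)-S_c(J_i)\big)-o_P(1)\ge\lambda\sum_i\gamma_i\,\frac{S_c(J_i)-S_{c+\eta}(J_i)}\eta-o_P(1).$$
Apply the ergodic theorem and (22), and then let $n\to\infty$ and $\eta\downarrow0$. This gives $(m(v)-D)_+\to0$ in probability, and hence in $L^1$ because $D\ge0$. Combined with the bound on $\mathbb ED$, it yields $D\to m(v)$ in $L^1$.

**Part (b).** First take a constant $\theta$ and a deterministic $s\sim\ell$. By Cameron–Martin, the shift by $\theta h$ has density $e^{\theta\xi-\theta^2/2}$, which is bounded in $L^2$. So any $o_P(1)$ statement about $\hat Y$ transfers to $\hat Y+\theta h$.

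The change of endpoint is therefore negligible by (20). For $H=\frac12$, the shift does not affect increments in $U$. For $H>\frac12$, it changes the linear term in (21) by $\theta\lambda\mu u^{-1}\int_{-T_1}^{T_2}\gamma=O(1/u)$. Since the area is monotone in $\theta$ and in $s$, the random case follows by sandwiching. ∎

### 6.4 An integrable bound in (14)

**Lemma 8.** If $\varepsilon\le\varepsilon_0$ is small enough, then for large $x$, all $j$ and all $z<0$,
$$\mathbb P(Y_z\in E_j\cap G_\varepsilon)\le Ce^{-1.1|z|}.$$

*Proof.* Constants multiplying $\varepsilon$ below do not depend on $\varepsilon$. Put $U_\varepsilon=[-T_1,0]\cup[(1-\varepsilon)\ell,T_2]$. Let $\mathcal S$ be the set of saws in $U_\varepsilon$ whose long teeth have squared lengths summing to at most $\varepsilon^2\ell^2$. For a path $y$ define $Z=Z_1+Z_2+Z_3$, where
$$Z_1=2\lambda\ell\max_{[-\Delta,0]}|y|,\qquad Z_2=\lambda\max_{|s-\ell|\le\varepsilon\ell}\int_\ell^sy(t)\,dt,\qquad Z_3=\lambda\Big(\sup_{g\in\mathcal S}y(g)-qT\Big).$$

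Suppose $Y_z\in E_j\cap G_\varepsilon$. The big busy period has area at most $x+(z+Z_1+Z_2)/\lambda$. The others have total area at most $qT+Z_3/\lambda$. Hence $Z(Y_z)>|z|$.

Now replace $Y_z$ by $Y_0=Y_z+|z|h/u$. This does not decrease $Z_3$. It changes $Z_1+Z_2$ by at most $C\lambda(\ell\Delta+\varepsilon\ell^2)|z|/u^2\le C\varepsilon|z|$. Thus $Z(Y_0)>(1-C\varepsilon)|z|$, and it suffices to bound $\mathbb Ee^{6Z(Y_0)/5}$. By Hölder's inequality, it is enough to bound
$$\mathbb Ee^{12Z_1(Y_0)},\qquad\mathbb Ee^{3Z_2(Y_0)/2},\qquad\mathbb Ee^{12Z_3(Y_0)}.$$
The $Z_i$ are convex, and $\hat Y=Y_0+\xi h$ with $\xi$ centred and independent of $Y_0$. By Jensen's inequality we may replace $Y_0$ by $\hat Y$ in the first and third expectations.

*The term $Z_1$.* On $[-1,0]$, the process $\lambda\ell\hat Y(\Delta\,\cdot)$ is $\sqrt2$ times an fBm plus a uniformly bounded function. So all exponential moments of $Z_1(\hat Y)$ are bounded.

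*The term $Z_2$.* Let $N=\ell^{-H}\max_{|t-\ell|\le\varepsilon\ell}|X(t)-\xi h(t)|$. Its law does not depend on $x$. A covariance computation gives
$$X(\ell)-\xi h(\ell)=X\big(1_{[0,\ell]}-(1+H)g_*/\ell\big)=\ell^H\sqrt{(1-H)/2}\;\zeta,\qquad\zeta\sim N(0,1).\tag{23}$$
By (15), for some $\varepsilon'$ tending to $0$ with $\varepsilon$,
$$Z_2(Y_0)\le\lambda\max_{r\ge0}\big\{\ell^HNr-(1-\varepsilon')c(1-H)r^2\big\}=\frac{N^2}{2(1-\varepsilon')(1-H)}.$$
The maximal variance in the definition of $N$ tends to $(1-H)/2$ as $\varepsilon\to0$. Concentration therefore bounds $\mathbb Ee^{3Z_2(Y_0)/2}$ for small $\varepsilon$.

*The term $Z_3$.* We claim that, for large $x$,
$$\lambda\|g\|^2\le C\varepsilon\int gw\qquad(g\in\mathcal S).\tag{24}$$
For $H=\frac12$ this follows from $g\le\varepsilon\ell$ and (16). For $H>\frac12$, treat short and long teeth separately, splitting the kernel at distance $\ell$ for the latter. This gives
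$$Kg\le C\big(LT^\beta+\varepsilon\ell\cdot\ell^\beta+\ell^{2H-2}\varepsilon^2\ell^2\big)\le C\varepsilon\ell^{2H}.$$
Also $K(g1_{[-|t|,|t|]})(t)\le C\varepsilon\ell|t|^\beta$. By symmetry of the kernel,
$$\|g\|^2=2\int g(t)\,K(g1_{[-|t|,|t|]})(t)\,dt\le C\varepsilon\ell^{2H}\int g(t)\min(1,|t|/\ell)^\beta\,dt.$$
Now (16) gives (24).

Next, use (18) for $|t|\le\ell$ and (19) elsewhere to get
$$\mathbb E\|\hat\rho1_{U_\varepsilon}\|^2\le C(\Delta^2\ell^{2H}+T^{2H})\le C\lambda^{-2}.$$
Together with Lemma 7 and (20), this provides a constant $C_1$ such that, for all $j$, the event
$$B=\big\{\lambda(\hat S(U_\varepsilon)-qT)\le C_1,\ \ \lambda\|\hat\rho1_{U_\varepsilon}\|\le C_1\big\}$$
has probability at least $\frac14$.

Write $X=X^\circ+\psi$ as in (ISO). Split $g\in\mathcal S$ as $g^++g^-$, where $g^+$ collects the teeth with $X^\circ(g_I)>\frac12\int g_Iw$. By (6) and (17), $g^+\le\hat\rho1_{U_\varepsilon}$, with $\hat\rho$ computed from $X^\circ$. Applying (24) to $g^-\in\mathcal S$ gives
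$$\lambda(\hat Y(g)-qT)\le C_1+C_1r+\lambda\Big(r\|g^-\|-\tfrac12\int g^-w\Big)\le C_1+C_1r+C\varepsilon r^2.$$
Hence $\mathbb P(Z_3(\hat Y)>C_1+C_1r+C\varepsilon r^2)\le\Psi(r-1)$ for all $r\ge0$. For small $\varepsilon$ this bounds $\mathbb Ee^{12Z_3(\hat Y)}$. ∎

Lemma 8 and (14) prove (12).

### 6.5 The limit for fixed $z$

Let $W(t)=\sqrt2B_H(t)-|t|^{2H}$, where $B_H$ is a two-sided fBm. Its maximum $W^*$ is almost surely attained at a unique point $t^*$ (Kim–Pollard, *Ann. Statist.* 1990). Dieker and Yakir (*Bernoulli* 2014) proved that
$$\mathcal H_{2H}=\mathbb E\Theta,\qquad\Theta=e^{W^*}\Big/\int_{\mathbb R}e^{W(t)}\,dt.$$
Under $e^{W(a)}d\mathbb P$, the process $W(a+\cdot)-W(a)$ has the law of $W$, and $\Theta$ is unchanged by this recentring. Thus, for every Borel set $J$,
$$\mathbb E[e^{W^*};t^*\in J]=\int\mathbb E[e^{W(a)}\Theta;t^*\in J]\,da=\int\mathbb E[\Theta;t^*+a\in J]\,da=\mathcal H_{2H}|J|.\tag{25}$$
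In particular $t^*$ has no atoms.

Fix $z$ and let $T_1/T\to v\in(0,1)$. Let $s_0$ be the last minimiser of $Y_z$ on $[-T_1,\ell/2]$, and let $s_1$ be the next time $Y_z$ returns to that level.

**The start.** By (15) and $|h(t)|\le C|t|/u$, locally uniformly in $t$,
$$-\lambda\ell\,Y_z(\Delta t)=W_x(t)+o_P(1),\qquad W_x(t):=-\sqrt2\,\Delta^{-H}X(\Delta t)-|t|^{2H}.$$
The process $W_x$ has the law of $W$.

For $t\le\ell/2$ with $|t|\ge\Delta$, (15) and (16) give $c\ell p(t/\ell)\ge2b|t|$ for some $b\asymp\Delta^{H-1}$. Note that $1/u=o(b)$. So, with probability tending to one, $Y_z(t)>0$ for all such $t$ with $|t|>\rho_b(0)$. Since $\rho_b(0)=O_P(\Delta)$, the ratio $s_0/\Delta$ is tight. By the argmax continuous mapping theorem,
$$\big(s_0/\Delta,\,-\lambda\ell Y_z(s_0)\big)\Rightarrow(t^*,W^*).$$

**The end.** Uniformly on $[\ell/2,\ell]$, we have $Y_z(t)\ge(\ell-t)/C-O_P(\ell^H)$. By (15) and (23), locally uniformly in $y$,
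$$\ell^{-H}Y_z(\ell+\ell^Hy)=\sqrt{(1-H)/2}\;\zeta-2c(1-H)y+o_P(1).$$
Also $Y_z(s_0)=O_P(\Delta^H)=o_P(\ell^H)$. Hence $(s_1-\ell)/\ell^H$ is within $o_P(1)$ of the zero of this linear function, and
$$\lambda\int_\ell^{s_1}Y_z(t)\,dt=\zeta^2/4+o_P(1).$$

**The area.** With probability tending to one, $(s_0,s_1)$ is the busy period containing $\ell/2$, so it is the only candidate in the definition of $E_j$. When $s_0<0$, the areas driven by $Y_z$ satisfy
$$S[-T_1,T_2]=S[-T_1,0]+S[s_1,T_2]-s_1Y_z(s_0)+x+\frac z\lambda+\int_\ell^{s_1}Y_z(t)\,dt.$$
On this event, Lemma 7(b) gives
$$\lambda\big(S[-T_1,T_2]-qT-x\big)=z+V-\lambda\ell Y_z(s_0)+\zeta^2/4+o_P(1).$$

**Independence.** The objects $W_x$, $\zeta$ and $V$ are asymptotically independent. Indeed, if $g_1,g_2$ are uniformly bounded and supported in intervals of lengths $r_1\le r_2$, then
$$\frac{|\operatorname{Cov}(X(g_1),X(g_2))|}{(r_1r_2)^H}\le C\Big(\frac{r_1}{r_2}\Big)^{1-H}.$$
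For $H>\frac12$, apply this to the three scales $\Delta\ll\ell\ll T$, using (21) and (23). For $H=\frac12$ it applies to $W_x$ and $\zeta$. In that case $V$ is, up to $o_P(1)$, a function of the increments outside $[-\sqrt\ell,\ell]$, which are independent of those inside.

Consequently
$$\mathbb P(Y_z\in E_j)\to P(z):=\mathbb P\big(t^*\in[-1,0),\ z+W^*+\zeta^2/4+V_\infty>0\big),$$
where $W$, $\zeta$ and $V_\infty\sim N(m(v),\sigma^2)$ are independent. By Fubini, (25) and $\mathbb Ee^{\zeta^2/4}=\sqrt2$,
$$\int_{\mathbb R}e^{-z}P(z)\,dz=\sqrt2\,\mathcal H_{2H}\,e^{m(v)+\sigma^2/2}.$$

The upper bound in (13) follows from (14) by the reverse Fatou lemma, using Lemma 8 for domination. Fatou's lemma gives the matching lower bound for $\mathbb P(E_j)$. Since $\mathbb P(E_j\setminus G_\varepsilon)=o(\phi(u)/u)$ by Proposition 5, this proves (13).

### 6.6 The stationary start

Let $\Pi(T,x)$ be the right side of Theorem 2. We have proved that $\mathbb P(S[0,T]>qT+x)\sim\Pi(T,x)$. Since $A_T\ge S[0,T]$, only the upper bound remains.

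For each fixed $a>0$,
$$\Pi(T+a\ell,\,x-qa\ell)\sim e^{qa\lambda\ell}\,\Pi(T,x),\qquad\lambda\ell=O(1).\tag{26}$$
Let $-t_0$ be the last minimiser of $Y$ on $(-\infty,0]$. If $t_0\le a\ell$, then $A_T\le S[-a\ell,T]$. Fix a small $\eta$ and a large $M$, and split $\{A_T>qT+x\}$ into three parts.

* The part with $t_0\le\eta\ell$ has probability at most $(e^{C\eta}+o(1))\Pi$, by (26).
* The part with $t_0>M\ell$ has probability $o(\Pi)$, by (2).
* On the remaining part, $S[-M\ell,T]>qT+x$, and a busy period longer than $\eta\ell$ starts in $[-M\ell,0]$. By Proposition 5, with a parameter smaller than $\min(\eta,\varepsilon)/2$, it is the big busy period except on an event of probability $o(\Pi)$. It starts in one of $O(\ell/\Delta)$ cells. By (12) and (26), these cells contribute $O(\ell/T)\,\Pi=o(\Pi)$.

Letting $\eta\downarrow0$ completes the proof of Theorem 2. ∎

## 7. Interpretation and scope

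Each factor in Theorem 2 has a separate source. Pickands' constant comes from the start of the big busy period, a factor $\sqrt2$ comes from its end, and $\Gamma$ comes from the rest of the window.

For the queue started empty, (12) and (13) also locate the big busy period. Given the overshoot, its relative position in the window has limiting density proportional to $e^{m(v)}$. This is uniform for Brownian input. Under long-range dependence with $x=aT$, it favours the middle of the window, where the big busy period raises the surrounding workload most.

Exact asymptotics for $H<\frac12$, for $T=O(\sqrt x)$, and in the moderate range $x=o(T)$ are not claimed here.
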